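\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\BCay}{\mathrm{BCay}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{On abelian $2$PCI-groups and the classification of finite BCI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group $G$ is a BCI-group if two bi-Cayley graphs $\BCay(G,S)$ and $\BCay(G,T)$ are isomorphic only when $T$ is a translate of an automorphic image of $S$. The non-abelian BCI-groups are known. The abelian ones are the abelian $2$PCI-groups, whose classification was posed as a problem by Zhang, Feng, Zhou and Yin. We prove that an abelian BCI-group is $\mz_9$, $\mz_3^2$ or $Q\times\mz_n$ with $n$ odd and square-free, where either $|Q|$ divides $4$, or $Q\in\{\mz_2^3,\mz_2^4\}$ and $n$ has at most two prime divisors, or $Q=\mz_2^5$ and $n$ has at most one. Conversely, all these groups are BCI, except possibly the groups $\mz_2^k\times\mz_n$ with $k\geq3$ and $n$ not coprime to $|\GL(k,2)|$. In particular, this classifies the BCI-groups whose order is a prime power, is not divisible by $8$, or has at least four prime divisors. A similar result holds for abelian $2$PDCI-groups. We also show that all the listed groups $Q\times\mz_n$, without exception, are DCI-groups. It follows that every BCI-group is a CI-group, as conjectured by Arezoomand and Taeri.

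\bigskip
\noindent{\bf Keywords:} bi-Cayley graph, $2$-PCayley digraph, BCI-group, DCI-group, regular subgroup.\\
{\bf 2010 Mathematics Subject Classification:} 05C25, 05C60, 20B25.
\end{abstract}

\section{Introduction}

All groups and digraphs in this paper are finite. Let $G$ be a group, and let $G_i=\{x_i: x\in G\}$, $1\le i\le m$, be disjoint copies of $G$. A family of subsets $S_{i,j}$ of $G$ defines an \emph{$m$-Cayley digraph} with vertex set $G_1\cup\dots\cup G_m$ and arcs $(x_i,(sx)_j)$, where $s\in S_{i,j}$. It is an \emph{$m$-PCayley digraph} if every $S_{i,i}$ is empty. For $m=1$ we get the Cayley digraphs $\Cay(G,S)$. The undirected $2$-PCayley digraphs are the \emph{bi-Cayley graphs}, or Haar graphs, $\BCay(G,S)$, where $S=S_{1,2}$.

The group $G$ is a \emph{DCI-group} if $\Cay(G,S)\cong\Cay(G,T)$ implies $T=S^\alpha$ for some $\alpha\in\Aut(G)$, and a \emph{CI-group} if this holds for undirected Cayley graphs. These notions go back to \'Ad\'am \cite{Ad} and Babai \cite{Ba}. Muzychuk \cite{Mu97} determined the cyclic DCI- and CI-groups. The groups $\mz_2^2\times\mz_n$ with $n$ odd and square-free are DCI \cite{KMPRS}, as are the groups $\mz_2^5\times\mz_p$ with $p$ an odd prime \cite{Ry}, while $\mz_2^6$ is not \cite{No}. The general classification is open; see P\'alfy's recent account \cite{Pa}.

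Zhang, Feng, Yin and Zhou \cite{ZFYZ} extended the problem to every $m$. They call $G$ an \emph{$m$PDCI-group} if any two $m$-PCayley digraphs of $G$ that admit an isomorphism preserving $\{G_1,\dots,G_m\}$ also admit one normalizing the group of right multiplications. The same condition for graphs defines \emph{$m$PCI-groups}. They classified both kinds of groups for $m\geq4$, where only subgroups of $D_6$ occur.

The case $m=2$ contains an older problem. Following Xu et al.\ \cite{Xu}, $G$ is a \emph{BCI-group} if $\BCay(G,S)\cong\BCay(G,T)$ implies $T=gS^\alpha$ for some $g\in G$ and $\alpha\in\Aut(G)$. For abelian groups, BCI and $2$PCI are the same property. Known examples include $\mz_9$ and $\mz_p$ \cite{AT}, and $\mz_{2p}$ \cite{SAI}, for primes $p$; see \cite{DR,KK,KKMM} for related work. Zhang, Feng, Zhou and Yin \cite[Theorems 1.3 and 1.7]{ZFZY} proved the following.

\begin{prop}\label{known}
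The non-abelian BCI-groups are $D_6$, $Q_8$ and $D_{10}$. In an abelian BCI-group, the Sylow $3$-subgroup has order at most $9$, and every other Sylow subgroup is elementary abelian or $\mz_4$.
\end{prop}

They left open the classification of the abelian BCI-groups \cite[Problem 1.8]{ZFZY}, which is the subject of this paper. Let $n$ be odd and square-free, with $\omega(n)$ prime divisors. We call $Q\times\mz_n$ \emph{admissible} if
\[
Q\in\{1,\mz_2,\mz_4,\mz_2^2\},\quad\text{or}\quad Q\in\{\mz_2^3,\mz_2^4\}\text{ and }\omega(n)\le2,\quad\text{or}\quad Q=\mz_2^5\text{ and }\omega(n)\le1 .
\]
An admissible group is \emph{exceptional} if $Q=\mz_2^k$ with $k\geq 3$ and $\gcd(n,|\GL(k,2)|)>1$. In that case $n$ is divisible by $3$, $5$, $7$ or $31$. Our main results are as follows (see Theorems~\ref{DCI} and~\ref{BCI}, and Corollary~\ref{conj}).
\begin{itemize}
\item Every BCI-group is admissible or is one of $\mz_9$, $\mz_3^2$, $D_6$, $Q_8$, $D_{10}$. All these groups are BCI, except possibly the exceptional ones.
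\item Every abelian $2$PDCI-group is admissible, and every non-exceptional admissible group is $2$PDCI.
\item The group $\mz_2^k\times\mz_n$ is DCI if and only if it is admissible.
\item Every BCI-group is a CI-group, and every BCI-group other than $\mz_9$ is a DCI-group.
\end{itemize}
We do not decide whether the exceptional groups are BCI. Every other finite group is decided, and all bounds in the definition of admissibility are attained by BCI-groups. The third result also shows that a coprime product of DCI-groups can fail to be DCI, contrary to \cite[Conjecture 1]{Pa}.

That every BCI-group is CI was conjectured by Arezoomand and Taeri \cite{AT}. A proof is offered in \cite{SAI}, but its induction would show that $S\cup\{1\}=g(T\cup\{1\})^\alpha$ forces $S=T^\alpha$. This fails in the four-group $\la a,b\ra$ for $S=\{a,b\}$, $T=\{a,ab\}$, $g=a$ and $\alpha=1$.

Our arguments use no computer calculations. They depend on the classification of finite simple groups through Lemma~\ref{sections}. The idea of conjugating two regular subgroups until they share a chain of block systems is taken from Muzychuk \cite{Mu99}; see also \cite{DMMS}.

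\medskip
Section~\ref{sec2} contains the counterexamples that give the list. In Section~\ref{sec3} we put an isomorphism into triangular form and replace its odd part by multipliers, which settles the case $|Q|\le4$. Section~\ref{sec4} deals with the remaining problem about $2$-groups of degree at most $32$. The main results are proved in Section~\ref{sec5}.

Abelian groups are written additively, and maps act on the left. We identify an element of an abelian group with the corresponding translation. An \emph{affine} map of such a group is an automorphism followed by a translation. The dihedral group of order $d$ is $D_d$, and $X^\Omega$ is the permutation group induced by $X$ on $\Omega$.

\section{Abelian groups that are not BCI}\label{sec2}

In this section we restate the problem in terms of colourings and construct the counterexamples. Let $G$ be abelian. A \emph{colouring} of $G$ is a function from $G$ to some set. An \emph{isomorphism} from a colouring $f$ to a colouring $f'$ is a pair $(\varphi,\varphi')$ of permutations of $G$ such that
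\[
f'(\varphi(x)-\varphi'(y))=f(x-y)\quad\text{for all }x,y\in G.
\]
The colourings are \emph{affinely equivalent} if $f'\circ\alpha=f$ for an affine map $\alpha$. We call $G$ \emph{strongly BCI} if isomorphic colourings of $G$ are always affinely equivalent.

\begin{prop}\label{dictionary}
Let $G$ be abelian.
\begin{enumerate}
\item[\rm(1)] $G$ is BCI, or equivalently $2$PCI, if and only if isomorphic colourings with two colours are affinely equivalent.
\item[\rm(2)] If $G$ is strongly BCI, then it is $2$PDCI and DCI. If $G$ is $2$PDCI, then isomorphic colourings with three colours are affinely equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
Encode a $2$-PCayley digraph by the colouring that records whether $x\in S_{1,2}$ and whether $-x\in S_{2,1}$. Digraph isomorphisms fixing $G_1$ and $G_2$ become isomorphisms of colourings. By \cite[Theorem 2.3]{ZFYZ}, those in the normalizer of $G$ give exactly the affine equivalences, and the normalizer contains an element interchanging $G_1$ and $G_2$. So a strongly BCI group is $2$PDCI. Three colours can be encoded with $-S_{2,1}\subsetneq S_{1,2}$, and then the out-valencies prevent an isomorphism from interchanging the parts. A Cayley digraph is encoded by a colouring in which $0$ has a colour of its own. This forces $\varphi=\varphi'$ for every isomorphism and $\alpha(0)=0$ for every affine equivalence. Hence (2) holds.

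For $s\in S$, the map $x_1\leftrightarrow(s-x)_2$ is an automorphism of $\BCay(G,S)$ which normalizes $G$ and interchanges the two sides of the component of $0_1$. All components are translates of this one. Thus for graphs it suffices to consider isomorphisms fixing both parts, and (1) follows.
\end{proof}

Part (1) of the next lemma is inspired by the non-CI digraphs of generalised dihedral groups found by Dobson, Muzychuk and Spiga \cite{DMS}. The phenomenon in part (3) is known; compare \cite{No,PP}.

\begin{lem}\label{nonexamples}
An abelian group $G$ is not BCI if it has a subgroup $K$ isomorphic to one of
\begin{enumerate}
\item[\rm(1)] $\mz_p^2$, where $p\geq5$ is prime;
\item[\rm(2)] $\mz_9\times\mz_p$ or $\mz_3^2\times\mz_p$, where $p\neq3$ is prime;
\item[\rm(3)] $\mz_2^6$;
\item[\rm(4)] $\mz_2^3\times\mz_{p_1p_2p_3}$, where $p_1,p_2,p_3$ are distinct odd primes;
\item[\rm(5)] $\mz_2^5\times\mz_{p_1p_2}$, where $p_1,p_2$ are distinct odd primes.
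\end{enumerate}
In cases {\rm(3)--(5)}, $G$ is not DCI. Moreover, $\mz_9$ and $\mz_3^2$ are not $2$PDCI.
\end{lem}

\begin{proof}
In each case we give subsets $S,T$ of $K$ whose indicator functions are isomorphic but not affinely equivalent over $K$, and such that $S-S$ generates $K$. They are then isomorphic over $G$, and an affine map of $G$ taking $S$ to $T$ would preserve $K$. In (3)--(5) the isomorphism has the form $(\varphi,\varphi)$, so $S\setminus\{0\}$ and $T\setminus\{0\}$ also show that $G$ is not DCI. Note that an affine map of a coprime product acts on each factor separately.

(1) Let $D$ be the set of non-zero squares in $\mz_p$, and put $S_c=\{(x,y):y-cx^2\in D\}$ for $c\ne0$. Since
\[
(y-y')-c(x-x')^2=(y-cx^2)-(y'+cx'^2)+2(cx)x',
\]
the coordinates $(cx,y-cx^2)$ and $(x',y'+cx'^2)$ show that all $\BCay(K,S_c)$ are isomorphic. Suppose that an affine map $\alpha$ takes $S_1$ to $S_c$. Quadratic Gauss sums and character sums over $D$ are non-zero. So the characters with sum zero over $S_c$ are the non-trivial characters that are trivial on $0\times\mz_p$. Hence $\alpha(x,y)=(ax+a_0,by+ex+b_0)$, and
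\[
bD+\bigl(bx^2+ex+b_0-c(ax+a_0)^2\bigr)=D\quad\text{for all }x.
\]
The elements of $D$ have sum $0$, so the bracket vanishes. Thus $b=ca^2$ and $bD=D$, and $c$ is a square. Take $S=S_1$ and $T=S_c$ with $c$ a non-square.

(2) On $\mz_3^2$, the three-valued colourings $y-x^2$ and $y+x^2$ are isomorphic by the identity in (1). Their quadratic parts show that they are not affinely equivalent. On $\mz_9$, take the colour classes $\{0\}$, $\{1,3,4,7\}$, $\{2,5,6,8\}$, and the colour classes $\{0\}$, $\{1,4,6,7\}$, $\{2,3,5,8\}$. The map $x_0+3x_1\mapsto x_0-3x_1$, $0\le x_0\le2$, applied on both sides, is an isomorphism, and no automorphism of $\mz_9$ is one. So neither group is $2$PDCI. To get $S$ and $T$, replace the three colours by the fibres $\emptyset$, $\{0\}$ and $\mz_p$.

(3) Write $K=\mz_2^3\times\mz_2^3$ and $\varphi(x,y)=(x,y+\rho(x))$, where $\rho(x)=(x_2x_3,x_1x_3,x_1x_2)$. We have $d\cdot(\rho(x+d)+\rho(x))=d_1d_2d_3$ for all $x,d$. So $(\varphi,\varphi)$ takes $S=\{x\cdot y=0\}$ to $T=\{x\cdot y=x_1x_2x_3\}$. Their indicator functions have different degrees.

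(4) Let $V=\{0,a_1,a_2,a_3\}\cong\mz_2^2$. Let $\kappa$ be the quadratic form with all $\kappa(a_i)=1$, and let $[\ ,\ ]$ be its alternating form. On $K=V\times\mz_2\times\prod_i\mz_{p_i}$ put
\[
\varphi(x,w,c)=\bigl(x,\ w+\kappa(x),\ ((-1)^{[a_i,x]}c_i)_i\bigr).
\]
For $\varepsilon\in\mz_2$, let $S_\varepsilon$ consist of all $(a_i,w,c)$ with $c_i=(-1)^{w+\varepsilon}$, and the four elements $(0,0,c)$ in which $c\in\{\pm1\}^3$ has an even number of minus signs. For two points over $x+a_i$ and $x$, the map $\varphi$ adds $1+[a_i,x]$ to the difference in $w$ and multiplies the difference in $c_i$ by $(-1)^{[a_i,x]}$. For two points over the same $x$ it changes an even number of signs. So $(\varphi,\varphi)$ takes $S_0$ to $S_1$.

Suppose that an affine map takes $S_0$ to $S_1$. The sizes of the fibres over $V\times\mz_2$ force it to act there as $(x,w)\mapsto(x,w+\ell(x))$ with $\ell$ linear. The fibre over $(0,0)$ forces it to multiply each $c_i$ by a sign $(-1)^{s_i}$, with $s_1+s_2+s_3=0$. Then $s_i+\ell(a_i)=1$ for $i=1,2,3$, and adding gives $0=1$.

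(5) Write elements as $(t,u,w,c)$, with $t\in\mz_2$, $u,w\in\mz_2^2=\la e_1,e_2\ra$ and $c\in\mz_{p_1}\times\mz_{p_2}$. Put
\[
\varphi(t,u,w,c)=(t,\ u,\ w+tu,\ (-1)^{u_1}c_1,\ (-1)^{t+u_1}c_2).
\]
Let $S_\varepsilon$ consist of $0$ and the elements satisfying one of the following:
\begin{itemize}
\item $(t,u)=(1,0)$ and $c_1=(-1)^{w_1}$;
\item $(t,u)=(1,e_1)$ and $c_2=(-1)^{w_1+\varepsilon}$;
\item $(t,u)=(0,e_2)$, $w\in\la e_2\ra$ and $c=\pm(1,(-1)^{w_2})$;
\item $t=0$, $u\in\{e_1,e_1+e_2\}$ and $w\in\la u\ra$.
\end{itemize}
For two points over $(t+t',u+u')$ and $(t',u')$, the map $\varphi$ adds $tu+tu'+t'u$ to the difference in $w$. It multiplies the difference in $c_1$ by $(-1)^{u_1'}$ if $u_1=0$, and that in $c_2$ by $(-1)^{t'+u_1'}$ if $t=u_1$. So $(\varphi,\varphi)$ takes $S_0$ to $S_1$.

Suppose that an affine map takes $S_0$ to $S_1$. The five kinds of non-empty fibres over $\mz_2^5$ have the distinct sizes $1,p_2,p_1,2,p_1p_2$. Hence the map is linear on $\mz_2^5$, does not change $(t,u)$, and preserves each set $\{(0,u,w):w\in\la u\ra\}$. It therefore sends $w$ to $w+\delta u+tb$ for some $\delta\in\mz_2$ and $b\in\mz_2^2$. By the third condition it multiplies $c_i$ by a sign $(-1)^{s_i}$. The first three conditions now give $s_1=b_1$, $s_2=b_1+\delta+1$ and $s_1+s_2=\delta$, a contradiction.
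\end{proof}

\section{Triangular isomorphisms}\label{sec3}

In this section we deal with the odd part of $G$. Let $T$ be an abelian group and $C=\mz_{p_1}\times\dots\times\mz_{p_r}$, where the $p_i$ are distinct primes not dividing $|T|$. A \emph{multiplier} is a unit of the ring $C$. A permutation of $T\times C$ is \emph{triangular} if it has the form
\[
(a,c)\mapsto\bigl(\psi(a),\ \lambda_1(a)c_1,\ \lambda_2(a,c_1)c_2,\ \dots,\ \lambda_r(a,c_1,\dots,c_{r-1})c_r\bigr).
\]

\begin{lem}\label{multipliers}
Let $(\varphi,\varphi')$ be an isomorphism from $f$ to $f'$, where $\varphi$ and $\varphi'$ are triangular, given by $\psi,\lambda_i$ and $\psi',\lambda_i'$. Put $v_i(a)=\lambda_i(a,0,\dots,0)$ and $v=(v_1,\dots,v_r)$. Let $L_i$ be the set of $a\in T$ for which $f(a,c)$ depends on $c_i$. Then, for all $a,b\in T$ and $c\in C$,
\begin{enumerate}
\item[\rm(1)] $f'(\psi(a)-\psi'(b),v(a)c)=f(a-b,c)$;
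\item[\rm(2)] if $\lambda_1(a)\ne\lambda_1'(b)$, then $a-b\notin L_1$;
\item[\rm(3)] $v_i$ is constant on the cosets of $\la L_i-L_i\ra$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Fix $a,b$, and put $g=f(a-b,\cdot)$, $g'=f'(\psi(a)-\psi'(b),\cdot)$, $\lambda=\lambda_1(a)$ and $\lambda'=\lambda'_1(b)$. The restrictions of $\varphi,\varphi'$ to the fibres over $a,b$ form an isomorphism from $g$ to $g'$. Apply the inductive hypothesis to it, with $\mz_{p_1}$ in the role of $T$. This gives
\[
g'(\lambda x-\lambda'y,\,w(x)c')=g(x-y,c')\qquad(x,y\in\mz_{p_1}),
\]
where $c'=(c_2,\dots,c_r)$ and $w(0)=(v_2(a),\dots,v_r(a))$. If $\lambda=\lambda'$, then $x=0$ gives (1).

Suppose that $\lambda\ne\lambda'$. Then $(d,d')=(x-y,\lambda x-\lambda'y)$ runs over all of $\mz_{p_1}^2$. So for each $i\ge2$, either none of the functions $g(d,\cdot)$, $g'(d',\cdot)$ depends on $c_i$, or all of them do. In the latter case $w_i$ is constant, by (3) for $g$. Hence $g'(d',w(0)c')=g(d,c')$ for all $d,d'$, which proves (1) and (2).

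For (3), apply (2) with $T_i=T\times\mz_{p_1}\times\dots\times\mz_{p_{i-1}}$ in the role of $T$. For $a\in L_i$, choose $(a,d)\in T_i$ such that $f(a,d,\cdot)$ depends on $c_i$. Then $\lambda_i(x)=\lambda_i'(x-(a,d))$ for all $x\in T_i$. Given a second such element $(a',d')$, we see that $\lambda_i$ is invariant under translation by $(a-a',d-d')$. By coprimality, $(a-a',0)$ is a multiple of this element.
\end{proof}

For the rest of the section, $G=Q\times\mz_n$, where $n$ is odd and square-free and $Q$ is $\mz_4$ or $\mz_2^k$ with $k\le5$. Regard an isomorphism from $f$ to $f'$ as a permutation $\Phi$ of the disjoint union of two copies of $G$, called the \emph{sides}. The group $G$ acts on both sides by translations. Put $H=\Phi^{-1}G\Phi$ and $A=\la G,H\ra$, so that $A$ consists of automorphisms of $f$. We call $\Phi$ \emph{reduced} if $|A|$ is as small as possible. Replacing $\Phi$ by $\Phi a$, with $a\in A$, replaces $H$ by $H^a$. So a reduced isomorphism satisfies
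\begin{equation}\label{minimal}
A=\la G,H^a\ra\quad\text{for all }a\in A.
\end{equation}
Every block system of $A$ on a side consists of the orbits of a subgroup of $G$, and also of the orbits of a subgroup of $H$. Given two consecutive block systems, the stabilizer of a larger block induces a primitive group on the smaller blocks inside it. We call this group a \emph{primitive section}.

\begin{lem}\label{sections}
If $\Phi$ is reduced, then every primitive section of $A$ on either side is of affine type.
\end{lem}

\begin{proof}
Eq~(\ref{minimal}) is inherited by the action on a block system. So we may assume that the section $X$ is induced on a minimal block $B$, of size $d$. Let $N$ be the kernel of $A$ on the system containing $B$. The groups $U=G\cap N$ and $U'=H\cap N$ are abelian and regular on each block.

Suppose that $X$ is not affine. The degree $d$ is not $9$, and is not of the form $d_0^l$ with $d_0\ge5$ and $l\ge2$. By Li's classification of primitive groups with an abelian regular subgroup \cite[Theorem 1.1]{Li}, $X$ is almost simple, with socle $M$ say, and one of the following holds: $d$ is prime; $M$ is the alternating group of degree $d$; $M=\mathrm{M}_{12}$ and $d=12$; or $M=\mathrm{PSL}(e,s)$ and $U^B,U'^B$ are Singer cycles.

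Let $\ell$ be the largest prime divisor of $d$, and let $Z\le U$ and $Z'\le U'$ have order $\ell$. Then $Z^B$ and $Z'^B$ are conjugate under $M$. For prime $d$ this is Sylow's theorem. For alternating groups of composite degree it holds because $Z^B$ is centralized by an odd permutation. The group $\mathrm{M}_{12}$ has a single class of fixed-point-free elements of order $3$. Finally, Singer cycles are conjugate under $\mathrm{PGL}(e,s)=U^BM$.

We have $M\le N^B$, and $N^B/M$ is solvable. So the last term of the derived series of $N$ is a subdirect product of copies of $M$. It is therefore a product $M_1\times\dots\times M_h$ of copies of $M$, where the blocks fall into $h$ classes, and $M_j$ acts faithfully on each block of class $j$ and trivially on the others. An element of $N$ that is trivial on one block of class $j$ centralizes $M_j$, and so is trivial on all of them. Hence there is $a\in M_1\times\dots\times M_h$ such that $Z$ and $Z'^a$ induce the same group on every block. The direct product of these induced groups is normalized by $G$ and $H^a$, and so by $A$. Thus $Z^B\trianglelefteq X$, a contradiction.
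\end{proof}

\begin{lem}\label{triangular}
Let $f,f'$ be isomorphic colourings of $G$, and assume one of the following:
\begin{enumerate}
\item[\rm(a)] $|Q|\le4$;
\item[\rm(b)] $Q=\mz_2^k$ and $\gcd(n,|\GL(k,2)|)=1$;
\item[\rm(c)] for each prime $p\mid n$, the subgroup $\mz_p$ is a union of colour classes of $f$.
\end{enumerate}
Write $G=T\times C$ with $p_1<\dots<p_r$, where $T=Q\times\mz_3$ if $|Q|\le4$ and $3\mid n$, and $T=Q$ otherwise. After replacing $f,f'$ by translates, there is an isomorphism $(\varphi,\varphi')$ such that $\varphi$ and $\varphi'$ are triangular and map each Hall subgroup of $G$ onto itself. Moreover, the translations of $Q$ and their conjugates under $\varphi|_Q$ generate a $2$-group.
\end{lem}

\begin{proof}
Take a reduced isomorphism. Put $C_i=\mz_{p_i}\times\dots\times\mz_{p_r}$ and $C_{r+1}=0$. We claim that on each side the cosets of $C_i$ form a block system of $A$. This is clear in case (c). Otherwise we use downward induction, and let $A$ act on the cosets of $C_{i+1}$. By Lemma~\ref{sections} and the hypothesis, only one primitive section along a maximal chain of block systems has order divisible by $p_i$, namely the one of degree $p_i$. So all orbits of a $p_i$-subgroup have length at most $p_i$. Choose $a\in A$ so that the Sylow $p_i$-subgroups of $G$ and $H^a$ generate a $p_i$-group. They then have the same orbits, which are permuted by $\la G,H^a\ra=A$. This proves the claim.

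If $T=Q$, then $A$ induces a $2$-group on the cosets of $C$, by Eq~(\ref{minimal}) and Sylow's theorem. If $T\ne Q$, the primitive sections of this action have degree at most $4$. So $A$ is solvable. Every Hall system of a solvable group reduces into some conjugate of any given subgroup, that is, meets it in Hall subgroups \cite[Section I.4]{DH}. Choose a Hall system $\{A_\pi\}$ reducing into $G$. After replacing $\Phi$ by some $\Phi a$, it also reduces into $H$. On each side it reduces into the stabilizer of some point. After translating $f$ and $f'$, we may assume that these points are $0$ and that $\varphi(0)=\varphi'(0)=0$.

The $A_\pi$-orbit of $0$ now has length $|G_\pi|$. So it equals both the $G_\pi$-orbit and the $H_\pi$-orbit, which means that $\varphi(G_\pi)=G_\pi$. Taking $\pi=\{2\}$ also gives the last assertion.

By the claim, $\varphi$ permutes the cosets of each $C_i$. So the $T$-coordinate of $\varphi(a,c)$ depends only on $a$, and its $i$th coordinate depends only on $a,c_1,\dots,c_i$. The section of degree $p_i$ is affine, so $G$ and $H$ induce the same subgroup of order $p_i$ in it. Hence the $i$th coordinate is an affine function of $c_i$. It vanishes at $c_i=0$, because $\varphi$ preserves $T\times\mz_{p_1}\times\dots\times\mz_{p_{i-1}}$. Thus $\varphi$ is triangular. The same arguments apply to $\varphi'$.
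\end{proof}

\begin{theorem}\label{small}
If $|Q|\le4$, then $Q\times\mz_n$ is strongly BCI.
\end{theorem}

\begin{proof}
Take an isomorphism as in Lemma~\ref{triangular}, and write $T=Q\times Y$ with $|Y|\in\{1,3\}$. Both $\psi|_Q$ and $\psi'|_Y$ are automorphisms. Indeed, they fix $0$, every permutation of $\mz_2$, $\mz_3$ or $\mz_2^2$ is affine, and $D_8$ has only one cyclic subgroup of order $4$. By Lemma~\ref{multipliers}(1),
\[
f'(\psi(x)+\psi'(y),v(x)c)=f(x+y,c)\qquad(x\in Q,\ y\in Y).
\]
If $x+y$ and $x'+y'$ lie in $L_i$, then $x-x'\in\la L_i-L_i\ra$ by coprimality, and so $v_i(x)=v_i(x')$. If $x+y\notin L_i$, the value of $v_i(x)$ does not matter. Hence $v(x)$ can be replaced by a constant multiplier, and this gives an affine equivalence.
\end{proof}

\section{Regular elementary abelian groups of small degree}\label{sec4}

In this section $Q=\mz_2^k$ with $k\le5$. Motivated by Lemma~\ref{multipliers}, we fix a permutation
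\[
\Psi(a,c)=(\psi(a),v(a)c)
\]
of $Q\times\mz_n$, where $v(a)=(v_p(a))_{p\mid n}$ is a multiplier. Let $E_1$ be the group of translations by $Q$, and put $E_2=\Psi^{-1}E_1\Psi$ and $P=\la E_1,E_2\ra$. We assume that $P^Q$ is a $2$-group, and the word \emph{block} refers to $P^Q$.

A \emph{supplement} is a subgroup $R$ with $RE_1=RE_2=P$. Stabilizers of points of $Q$ are supplements, and so are conjugates of supplements. A \emph{transfer} is a permutation $\theta$ of $Q$ such that $\psi\theta$ is affine, that is, $\theta E_1^Q\theta^{-1}=E_2^Q$.

\subsection{Orbits of supplements}

Here only the action on $Q$ matters, so the results apply to any two regular elementary abelian groups generating a $2$-group. The centre of $P^Q$ is $Z=E_1^Q\cap E_2^Q$, which we regard as a subgroup of $Q$.

Suppose that $|Q:Z|\le4$, and write $Q=V\times Z$. Every permutation of $V$ is affine. So, after composition with an affine map, $\psi(x,w)=(x,w+\rho(x))$ for some $\rho:V\to Z$. This is affine unless $|V|=4$ and $z=\sum_x\rho(x)\ne0$, and in that case $z$ determines $\rho$ up to adding an affine function. Hence for $k\le4$ there are three types.
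\begin{enumerate}
\item[(I)] $E_1^Q=E_2^Q$, and the identity is a transfer.
\item[(II)] $k\in\{3,4\}$, $|V|=4$ and $z\ne0$. For $S\subseteq V$ put $\tau_S(x,w)=(x,w+1_S(x)z)$. This is a transfer if $|S|$ is odd, and lies in $P^Q$ if $|S|$ is even. The group $P^Q$ consists of all maps
\[
g:(x,w)\mapsto(x+t_g,\ w+w_g+\beta_g(x)z),\qquad t_g\in V,\ w_g\in Z,\ \beta_g\in V^*.
\]
Here $g^2=\beta_g(t_g)z$ and $[g,h]=(\beta_g(t_h)+\beta_h(t_g))z$. The elements of $E_1^Q$ are those with $\beta_g=0$. The elements of $E_2^Q$ are those with $\beta_g=[t_g,\cdot\,]$, where $[\ ,\ ]$ is the non-zero alternating form on $V$.
\item[(III)] $k=4$ and $Z=\la z\ra$ has order $2$.
\end{enumerate}
In types (II) and (III), a \emph{pair} is a coset of $\la z\ra$. A subgroup of $P$ \emph{splits} a pair if its two points lie in different orbits. A real function $h$ on $Q$ is \emph{odd} if $h(a+z)=-h(a)$. If $Z=\la z\ra$, then every block with more than one point is a union of pairs, since the kernel on its block system is non-trivial and so contains $z$.

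\begin{lem}\label{vectors}
Let $M$ be an irreducible $P$-submodule of $\mathbb{R}^Q$, spanned by a set $Y$ of $d$ characters, and put $e_x=\sum_{\lambda\in Y}\lambda(x)\lambda$ for $x\in Q$. Suppose that a supplement $R$ fixes $0\ne h\in M$.
\begin{enumerate}
\item[\rm(1)] Up to a scalar, $h=\sum_{\lambda\in Y}\pm\lambda$. In particular, $h$ spans the fixed space of $R$ in $M$.
\item[\rm(2)] If $d\le4$, then $h$ is a multiple of some $e_x$, and either $d=1$, or $d=4$ and $\prod_{\lambda\in Y}\lambda=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The characters are real and distinct, so $M$ is absolutely irreducible and $d$ is a power of $2$. Since $Ph=E_1h$, the quadratic form $\sum_{g\in E_1}\la gh,\cdot\,\ra^2$ on $M$ is $P$-invariant. So it is a multiple of the standard form, and evaluating it on $Y$ gives (1). The same holds for the basis of eigenvectors of $E_2$.

Let $d\in\{2,4\}$. Some element of $P$ acts on $M$ as $-1$. The $e_x$ span $M$ and are permuted by $P$, with $E_1$ transitive on them. A transitive abelian group is self-centralizing, so some element of $E_1$ acts as $-1$. Hence $Y$ is independent, or consists of four characters with product $1$. In the first case the $e_x$ are all the vertices of the cube $\{\sum\pm\lambda\}$. In the second they are the vertices with an even number of minus signs, and the other vertices form one $E_1$-orbit. So if (2) fails, every vertex is fixed by a supplement. By (1) for $E_2$, the eigenvectors of $E_2$ then define the same cube. A cube determines its axes, so $E_1$ and $E_2$ are diagonal in the same basis of $M$. This contradicts irreducibility.
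\end{proof}

Point stabilizers fix the vectors $e_x$, so the restriction on $Y$ in (2) holds for every $M$ with $d\le4$. For type (II) with $k=3$, it follows that the odd functions form an irreducible module, in which each $e_x$ is supported on a pair. An $R$-orbit $O\neq O+z$ gives a fixed odd function $1_O-1_{O+z}$. Therefore:
\begin{equation}\label{onepair}
\text{for type (II) with $k=3$, a supplement splits at most one pair.}
\end{equation}

\begin{lem}\label{typeIII}
Let $P$ have type {\rm(III)} and let $R$ be a supplement. Then either
\begin{enumerate}
\item[\rm(a)] $R$ splits at most one pair; or
\item[\rm(b)] the orbits of $R$ are $O$, $O+z$ and $Q\setminus B$, where $B=O\cup(O+z)$ is a block of size $8$ and $O$ is not an affine plane.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{vectors}(2), $P^Q$ has a non-trivial kernel on each constituent of dimension at most $4$, and this kernel contains $z$. So the odd functions form an irreducible module of dimension $8$. Suppose that $R$ has an orbit $O\ne O+z$. Then $h=1_O-1_{O+z}$ spans the fixed odd functions, so every other orbit is $O+z$ or a union of pairs. The signs in Lemma~\ref{vectors}(1) form a Boolean function of three variables, and $|h|$ is proportional to its absolute Walsh spectrum. According as the degree is at most $1$, is $2$, or is $3$, this spectrum is supported on one point, is constant on a plane and zero elsewhere, or takes the values $2$ and $6$. The first case gives (a), and the third is impossible.

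In the second case $B=O\cup(O+z)$ is an affine hyperplane. It is a block, because its images under $P$ are its translates. The odd characters generate the dual of $Q$, so $h$ has no non-zero period, and $O$ is not a plane. On $\overline Q=Q/\la z\ra$ the group $P$ has type (I) or (II), so it has at least three non-trivial constituents of dimension $1$. Only one of them is constant on $\overline B$. As $R$ is transitive on $\overline B$, it acts non-trivially on the others, and so fixes no point of $\overline Q$. By Lemma~\ref{vectors}(2), the fixed space of $R$ in $\mathbb{R}^{\overline Q}$ has dimension $2$. This gives (b).
\end{proof}

\begin{lem}\label{hyperplane}
Let $R$ be a supplement that is intransitive on $Q$. Then $R$ fixes a block of size $2^{k-1}$, or $k=5$ and, in suitable coordinates, the orbits of $R$ are the two level sets of $x_1x_2+x_3x_4+x_5$.
\end{lem}

\begin{proof}
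Every proper block lies in a block of size $2^{k-1}$, so it suffices to find a proper block fixed by $R$. The group $R$ fixes a non-zero vector in a non-trivial constituent, of dimension $d$ say. If $d\le4$, then $R$ fixes some $e_x$, and hence the proper block $\{y:e_y=e_x\}$. If $k=4$ and $d=8$, then the type is (III) and $R$ splits a pair. By Lemma~\ref{typeIII}, $R$ fixes that pair or the block $B$.

Let $k=5$ and $0\ne z\in Z$. By the case $k=4$, we may assume that $R$ is transitive on $Q/\la z\ra$. Then $R$ has two orbits $O$ and $O+z$, and $h=1_O-1_{O+z}$ lies in a single constituent. By Parseval's identity its non-zero coefficients are $\pm d^{-1/2}$. They are rational, so $d\le4$ or $d=16$. In the latter case $h=(-1)^{x_5+b(x_1,\dots,x_4)}$ with $b$ bent. A bent function of four variables is quadratic with non-degenerate alternating form \cite{Ro}, and the result follows.
\end{proof}

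\subsection{Systems and their solutions}

We now take the multipliers into account. Let $\Lambda_p$ be a block such that $v_p$ is constant on each translate of $\Lambda_p$. An element $g\in P$ fixing $\Lambda_p$ multiplies the coordinate $c_p$ over $\Lambda_p$ by a constant $\chi_p(g)$. Thus $\chi_p$ is a homomorphism from the stabilizer of $\Lambda_p$ to the cyclic group $\mz_p^*$. It is trivial on the stabilizers of $\Lambda_p$ in $E_1$ and in $E_2$.

\begin{defi}
A \emph{system} consists of a supplement $R$, a set $\pi$ of prime divisors of $n$, and for each $p\in\pi$ a proper block $\Lambda_p$ as above that is fixed by $R$. A transfer $\theta$ \emph{solves} the system with multiplier $(u_p)_{p\in\pi}$ if there is $s\in Q$ such that, for every $a\in Q$, some $r_a\in R$ satisfies
\[
r_a(a)=\theta(a+s),\qquad \chi_p(r_a)=u_p\ \text{ for all }p\in\pi\text{ with }a\in\Lambda_p .
\]
\end{defi}

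If $\theta$ satisfies this condition and $g\in P^Q$, then so does $\theta g$, with some multiplier. Indeed, write $g(a)+s=r(a+e)$ with $r\in R$ and $e\in Q$. Then $\theta g(a+e)=r_{r(a)}r(a)$. In particular:
\begin{equation}\label{allodd}
\text{for type (II), if one $\tau_S$ with $|S|$ odd solves a system, then all of them do.}
\end{equation}

Let $P$ have type (II), and write $\overline\Lambda$ for the projection of a block $\Lambda$ to $V$. A \emph{line} is a $2$-subset of $V$. If $\overline\Lambda_q\ne V$, then there is $g_q\in\ker\chi_q$ acting on $Q$ as $\tau_{X_q}$, for some line $X_q$ disjoint from $\overline\Lambda_q$. To see this, suppose first that $\overline\Lambda_q$ is a point. The map $g\mapsto\beta_g$ takes the pointwise stabilizer of $\Lambda_q$ onto the non-cyclic group $V^*$, so it is non-zero on the kernel of $\chi_q$ in this stabilizer. If $\overline\Lambda_q$ is a line, choose two points of $\Lambda_q$ in different fibres over $V$. Let $g_q$ be the product of the elements of $E_1$ and $E_2$ that interchange them. We fix $g_q$ and $X_q$, and note that they do not depend on $R$.

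In any system containing $\Lambda_q$, there is $r_q\in R\cap E_1g_q$. The translation involved fixes $\Lambda_q$, so $\chi_q(r_q)=1$. Also $\beta_{r_q}$ is the non-zero functional that is constant on $X_q$.

\begin{lem}\label{typeII}
Let $P$ have type {\rm(II)}.
\begin{enumerate}
\item[\rm(1)] Every $\tau_S$ with $|S|$ odd solves every system with $|\pi|\le1$.
\item[\rm(2)] If $k=3$ and $\pi=\{q\}$, then for both $x\in X_q$ the transfer $\tau_{\{x\}}$ solves the system with $u_q=1$.
\item[\rm(3)] If $k=3$ and $\pi=\{p,q\}$, then every $\tau_S$ with $|S|$ odd solves the system. If moreover $|\Lambda_q|\le2$, then for some $x\in X_q$ the transfer $\tau_{\{x\}}$ solves it with $u_q=1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that if $z\notin R^Q$, then $t_r=0$ for all $r\in R$. In this case $\beta_r(t_r)=0$ for all $r$. So the image of $R$ in $V\times V^*$ is a totally singular subspace projecting onto $V^*$. There are two such subspaces, namely $0\times V^*$ and the image of $E_2$. The second is excluded by $RE_2=P$.

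(1) Suppose that $\pi=\{q\}$ and $\overline\Lambda_q=V$. Let $K_i$ be the stabilizer of $\Lambda_q$ in $E_i$, and let $R_0=R\cap\ker\chi_q$. Then $\ker\chi_q=R_0K_i$ and $E_i^Q=K_i^QZ$, so $R_0^Q$ is a supplement in $P^Q$. This reduces the problem to the case $\pi=\emptyset$, for $R_0$.

We may thus assume that $X_q$ and $r_q$ are defined. If $\pi=\emptyset$, we take any line for $X_q$ and any $r_q\in R$ with the corresponding functional. By Eq~(\ref{allodd}), it suffices to find $x\in V$ and $r\in R$ acting as $z$ on the fibre over $x$, where $x\in X_q$ or $r=r_q$. This is clear if $z\in R^Q$. Otherwise $R$ acts on each fibre by translations. Say $r_q$ acts as $w$ over $X_q$, and so as $w+z$ elsewhere. If $w\in\la z\ra$, we are done. If not, then $Z=\la w,z\ra$. Choose $r'\in R$ with $\beta_{r'}$ non-constant on $X_q$. It acts on the two fibres over $X_q$ as $w'$ and $w'+z$, one of which lies outside $\la w\ra$. On that fibre $\la r_q,r'\ra$ induces all of $Z$.

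(2) The fibres are now pairs. The assertion is clear if $R$ splits neither pair over $X_q$. Otherwise $z\notin R^Q$, and $r_q$ acts as $\tau_{V\setminus X_q}$. Write $X_q=\{x,x'\}$, where $r'$ as above interchanges the two points over $x$. Then $\tau_{\{x\}}$ is a solution with $u_q=1$. So is $\tau_{\{x'\}}$: take $s=z$, and use $r'$ over $x$, the identity over $x'$, and $r_q$ elsewhere.

(3) Suppose that $R$ acts trivially on $V$, as it does when $|\Lambda_q|\le2$. Choose $r\in R$ with $\beta_r$ non-constant on $X_q$. If $\overline\Lambda_p$ is a line meeting $X_q$ in one point, we choose $r=r_p$. Using $r$ over $X_q$ and the identity elsewhere, we obtain $\tau_{\{x\}}$ for some $x\in X_q$. This is a solution with $u_q=1$, where $u_p=\chi_p(r)$ if $\overline\Lambda_p\subseteq X_q$, and $u_p=1$ otherwise.

If $R$ acts non-trivially on $V$, then $\overline\Lambda_p$ and $\overline\Lambda_q$ are lines with the same direction, which contains every $t_r$. So $r_q$ lies in the kernels of both $\chi_p$ and $\chi_q$. If $t_{r_q}=0$, then $r_q$ interchanges the points of some pair. Otherwise $[r_q,r']$ acts as $z$. In both cases some $\tau_{\{x\}}$ is a solution. Now apply Eq~(\ref{allodd}).
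\end{proof}

\begin{lem}\label{good}
Let $k\le4$. Every system with $|\pi|\le1$ is solved by a transfer that also solves every system with $\pi=\emptyset$.
\end{lem}

\begin{proof}
For types (I) and (II), call a transfer \emph{good} if it is a translation, or some $\tau_S$ composed with a translation, respectively. By Lemma~\ref{typeII}(1), a good transfer solves all systems with $|\pi|\le1$.

Let $P$ have type (III), and let bars now denote images in $\overline Q=Q/\la z\ra$. Call a transfer good if it permutes the pairs and induces a good transfer of $\overline Q$. Since affine maps lift, every transfer of $\overline Q$ lifts to a transfer $\theta$ of $Q$. We may replace this lift by $a\mapsto\theta(a)+\ell(\bar a)z$, for any affine function $\ell:\overline Q\to\mz_2$.

\medskip
\noindent{\bf Claim 1.} Let $R$ be a supplement fixing a block $B$ of size $8$, let $K_i$ be the stabilizer of $B$ in $E_i$, and let $r\in R$. If $R\cap\la K_1,r^{-1}K_2r\ra$ splits all four pairs in $B$, then $K_1$ and $r^{-1}K_2r$ induce the same group on $B$. In this case $r^{-1}\theta$ is affine on $B$ for every transfer $\theta$ fixing $B$.

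\smallskip
The stabilizer of $B$ in $P$ is $RK_1=R\,r^{-1}K_2r$. So the given intersection is a supplement in $\la K_1,r^{-1}K_2r\ra$, and the claim follows from Eq~(\ref{onepair}).

\medskip
\noindent{\bf Claim 2.} A good transfer $\theta$ solves every system with $\pi=\emptyset$.

\smallskip
After composing with a translation, $\theta$ preserves each $R$-orbit on $\overline Q$. In case (a) of Lemma~\ref{typeIII}, either $\theta$ or $\theta z$ preserves each $R$-orbit on $Q$. In case (b), $\theta$ is affine on $B$ by Claim~1. So $\theta^{-1}(O)$ is a transversal of the pairs in $B$ that is not a plane. The eight such transversals are the translates of $O$. Hence a further translation makes $\theta$ preserve $O$, $O+z$ and $Q\setminus B$. This proves Claim~2.

\medskip
Now take a system with one block $\Lambda$ and homomorphism $\chi$. If $|\Lambda|\le2$, a permutation preserving the $R$-orbits agrees on $\Lambda$ with an element of $R$, and Claim~2 suffices. Let $|\Lambda|\ge4$. The system induces one on $\overline Q$. Choose a good transfer of $\overline Q$ solving it with $s=0$, say with multiplier $\chi(r)$, where $r\in R$. Let $\theta$ be a lift, and put $R_0=R\cap\ker\chi$. We need
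\begin{equation}\label{lift}
\theta(a)\in Ra\quad(a\notin\Lambda),\qquad r^{-1}\theta(a)\in R_0a\quad(a\in\Lambda).
\end{equation}
These conditions hold modulo $\la z\ra$. Call a pair \emph{critical} if it lies outside $\Lambda$ and is split by $R$, or lies in $\Lambda$ and is split by $R_0$. Eq~(\ref{lift}) holds at every non-critical pair, and at a critical pair it prescribes the value of $\ell$. So we are done if the critical pairs are affinely independent in $\overline Q$.

Suppose that $|\Lambda|=8$ and that all pairs in $B'$ are critical, where $B'$ is $\Lambda$ or $Q\setminus\Lambda$. Put $(\sigma,R')=(r^{-1}\theta,R_0)$ or $(\theta,R)$, respectively. Then $\sigma$ is affine on $B'$ by Claim~1. Let $O'$ be an $R'$-invariant transversal of the pairs in $B'$. The transversals $O'$ and $\sigma(O')$ are both planes or both non-planes, so they differ in an even number of pairs. Thus Eq~(\ref{lift}) fails at an even number of pairs in $B'$, and the prescribed values of $\ell$ form an affine function on $\overline{B'}$. We are again done if at most one critical pair lies outside $B'$.

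By Lemma~\ref{typeIII}, the only case left is (b), with $\Lambda=Q\setminus B$ and a critical pair in $\Lambda$. Since $R$ is transitive on $\Lambda$ and normalizes $R_0$, all pairs are then critical. By Claim~1, $P_1=\la K_1,K_2\ra$ acts by translations on each of $B$ and $\Lambda$. Since $K_1^Q\cap K_2^Q=\la z\ra$, we have $|P_1^Q|=32$. So $R\cap P_1\le R_0$ induces a group of order at least $4$ on $Q$. It preserves $O$, and is therefore trivial on $B$. Hence the $R_0$-orbits on $\Lambda$ are two parallel planes. They are permuted by $RK_1$, so they are blocks. But they are not unions of pairs, a contradiction.
\end{proof}

\section{BCI-, $2$PDCI- and DCI-groups}\label{sec5}

In this section we prove the main results. We begin by combining Sections~\ref{sec3} and~\ref{sec4}.

\begin{theorem}\label{large}
Let $G=\mz_2^k\times\mz_n$ be admissible, with $k\ge3$. If $f,f'$ are isomorphic colourings of $G$ satisfying {\rm(b)} or {\rm(c)} of Lemma~\ref{triangular}, then they are affinely equivalent.
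\end{theorem}

\begin{proof}
By Lemmas~\ref{triangular} and~\ref{multipliers}, we may assume that there is a map $\Psi$ as in Section~\ref{sec4} with
\begin{equation}\label{basic}
f'(\psi(a)+\psi'(b),v(a)c)=f(a+b,c),\qquad\psi'(0)=0 .
\end{equation}
So $f'\circ\Psi=f$, and $\Psi$ carries the $Q$-translates of $f'$ onto those of $f$. Hence both $E_1$ and $E_2$ permute the $Q$-translates of $f$ transitively, and the stabilizer $R$ of $f$ in $P$ is a supplement.

Let $L_p$ be the set of $a$ for which $f(a,c)$ depends on $c_p$, and let $\Lambda_p$ be its affine span, possibly empty. The group $P$ permutes the translates of $L_p$. If $L_p\neq\emptyset$, the translates of $\Lambda_p$ are the connected components of this family of sets. So $\Lambda_p$ is a block fixed by $R$, and $v_p$ is constant on its translates by Lemma~\ref{multipliers}(3). The primes with $\emptyset\ne\Lambda_p\ne Q$ thus define a system. For any other prime, either $f$ does not depend on $c_p$ or $P$ does not change $c_p$, and we put $u_p=1$.

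Suppose that $\theta$ solves this system with multiplier $u$. Since $R$ fixes $f$, and $f(a,c)$ does not depend on $c_p$ for $a\notin\Lambda_p$, we get $f(\theta(a+s),uc)=f(a,c)$. For the same reason $f'(\psi(a),v^0c)=f(a,c)$ for a constant multiplier $v^0$. Thus $(a,c)\mapsto(\psi\theta(a+s),v^0uc)$ is an affine equivalence.

By Lemmas~\ref{typeII}(3) and~\ref{good}, it remains to consider $k=4$ with $|\pi|=2$, and $k=5$. Suppose that $R$ fixes no block of size $2^{k-1}$, so that $\pi=\emptyset$. If $R$ is transitive, then every transfer is a solution. Otherwise apply Lemma~\ref{hyperplane} to $R^Q$ and to $\psi R^Q\psi^{-1}$. This gives an affine map $\alpha$ with $\alpha(O)=\psi(O)$ for both $R$-orbits $O$, and $\psi^{-1}\alpha$ is a solution.

So let $B$ be a block of size $2^{k-1}$ fixed by $R$. If $\pi\ne\emptyset$, take $p\in\pi$ with $|\Lambda_p|$ largest, and choose $B\supseteq\Lambda_p$. Choose $e\in Q$ with $B+e\ne B$. If $\pi=\{p,q\}$ and $\Lambda_q$ meets both $B$ and $B+e$, we choose $e$ with $\Lambda_q+e=\Lambda_q$. Then, for every prime $l\mid n$, the two sets
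\[
\Lambda_{l,j}=(\Lambda_l+je)\cap B\qquad(j=0,1)
\]
coincide whenever both are non-empty.

Both $B$ and $\psi(B)$ are affine hyperplanes. So Section~\ref{sec4} applies in rank $k-1$ to the restriction of $\Psi$ to $B\times\mz_n$, with the stabilizers $K_1,K_2$ of $B$ in place of $E_1,E_2$. Put $f_j(a,c)=f(a+je,c)$. The stabilizer of $f_j$ in $P$ is a supplement fixing $B$, so it meets $\la K_1,K_2\ra$ in a supplement of that group. Together with those $\Lambda_{l,j}$ that are neither empty nor $B$, this gives a system $\Sigma_j$ on $B$. The prime $p$ does not occur in $\Sigma_1$.

We claim that one transfer $\theta$ of $B$ solves both systems, with multipliers that agree on any common prime. For $k=5$ this is Lemma~\ref{good}. Let $k=4$. For type (I) the identity works, so assume type (II). If the systems have no common prime, use Lemma~\ref{typeII}(1) and (3). Otherwise they share $q$, with the same block. If $\Lambda_p=B$, then both systems have only the prime $q$, and Lemma~\ref{typeII}(2) applies. If $\Lambda_p\ne B$, then $|\Lambda_q|\le|\Lambda_p|\le4$, so $|\Lambda_q\cap B|\le2$. Then Lemma~\ref{typeII}(3) applies to $\Sigma_0$ and Lemma~\ref{typeII}(2) to $\Sigma_1$. This proves the claim.

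As before, we obtain translations $s_0,s_1$ of $B$ and a single multiplier $u$ such that $f_j(\theta(a+s_j),uc)=f_j(a,c)$ for $a\in B$. In Eq~(\ref{basic}) with $a\in B$ and $b\in\{0,e\}$, we may replace $v(a)$ by a single constant $v^1$, because the non-empty sets $\Lambda_{l,0}$ and $\Lambda_{l,1}$ coincide. Therefore
\[
f(a+je,c)=f'\bigl(\psi\theta(a+s_j)+\psi'(je),\ v^1uc\bigr)\qquad(a\in B,\ j=0,1).
\]
This is an affine equivalence provided that the translation $\psi'(e)$ moves $\psi(B)$. The element $\Psi^{-1}\psi'(e)\Psi$ of $E_2$ carries $f$ to $f_1$, as does $e$. So these two elements differ by an element of $R$, and both move $B$, as required.
\end{proof}

\subsection{DCI-groups}

For Cayley digraphs, condition (c) of Lemma~\ref{triangular} can always be arranged. We use Schur rings over groups with a Sylow subgroup of prime order, in the manner of Muzychuk and Somlai \cite{MS}. The standard facts below can be found in \cite[Section 23]{Wi} and \cite{MP}.

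Let $\mathcal A$ be a Schur ring over an abelian group $K\times\mz_p$ with $p\nmid|K|$, and let $K_0$ be the largest $\mathcal A$-subgroup in $K$. For a basic set $X$, consider the elements $px$ such that $x+\mz_p$ meets $X$ but is not contained in $X$. By the Schur--Wielandt multiplier theorem, these elements form a union of basic sets. They therefore generate an $\mathcal A$-subgroup, and so:
\begin{equation}\label{SW}
\text{for }w\in K\setminus K_0,\text{ the coset }w+\mz_p\text{ lies in a single basic set.}
\end{equation}
We also use the dual Schur ring over the character group. The Fourier transforms of elements of $\mathcal A$ are constant on its basic sets, and its subgroups are the annihilators of the $\mathcal A$-subgroups.

\begin{lem}\label{straighten}
Let $G=Q\times\mz_n$ be admissible and let $p$ be a prime divisor of $n$. Let $f,f'$ be isomorphic colourings in which $\{0\}$ is a colour class, with $f(0)=f'(0)$. Then some isomorphism from $f$ to $f'$ permutes the cosets of $\mz_p$.
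\end{lem}

\begin{proof}
Write $G=K\times\mz_p$. Take a reduced isomorphism $(\varphi,\varphi)$ with $\varphi(0)=0$. Let $\mathcal A$ be the Schur ring of functions invariant under the stabilizer of $0$ in $A$. Its subgroups are the blocks containing $0$. Taking the colours to be integers, we have $f\in\mathcal A$. By Lemma~\ref{sections}, $K_0$ has prime power index in a minimal $\mathcal A$-subgroup properly containing it. So that subgroup is $K_0\times\mz_p$. Hence the smallest $\mathcal A$-subgroup containing $\mz_p$ is $W\times\mz_p$, for an $\mathcal A$-subgroup $W\le K_0$.

Apply Eq~(\ref{SW}) to the dual. If a character $\lambda$ of $K$ is non-trivial on $W$, then $\hat f(\lambda,\mu)$ does not depend on the character $\mu$ of $\mz_p$. By Fourier inversion, $f(\cdot,t)$ is constant on the cosets of $W$ for every $t\ne0$. By Eq~(\ref{SW}) for $\mathcal A$, we have $f(w,0)=f(w,1)$ for $w\notin K_0$. Thus $f$ is constant on each coset of $W$ outside $K_0$.

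The map $\varphi$ takes the cosets of $K_0$, $W$ and $W\times\mz_p$ to the cosets of subgroups $K_0'$, $W'$ and $W'\times\mz_p$, where $W'\le K'_0\le K$. So $f'$ is constant on each coset of $W'$ outside $K_0'$. Let $\tilde\varphi(w,t)$ have the $K$-coordinate of $\varphi(w,0)$ and the $\mz_p$-coordinate of $\varphi(w,t)$. Then $\tilde\varphi\equiv\varphi$ modulo $W'$, and $\tilde\varphi$ is injective on each coset of $W$. So $\tilde\varphi$ is a permutation, and it permutes the cosets of $\mz_p$.

If $x-y\notin K_0$, then $f'(\tilde\varphi(x)-\tilde\varphi(y))=f'(\varphi(x)-\varphi(y))=f(x-y)$. If $x-y\in K_0$, say $x=(w,t)$ and $y=(w',t)$, then $\tilde\varphi(x)-\tilde\varphi(y)=\varphi(w,0)-\varphi(w',0)$, which again has colour $f(x-y)$. Hence $(\tilde\varphi,\tilde\varphi)$ is an isomorphism.
\end{proof}

\begin{theorem}\label{DCI}
Every admissible group is DCI. For $n$ odd and square-free, $\mz_2^k\times\mz_n$ is DCI if and only if it is admissible.
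\end{theorem}

\begin{proof}
The necessity follows from Lemma~\ref{nonexamples}, and the case $|Q|\le4$ from Theorem~\ref{small}. Let $|Q|\ge8$, and let $f,f'$ encode two isomorphic Cayley digraphs. By Lemma~\ref{straighten}, they remain isomorphic when both are refined by recording membership in $\mz_p$. Do this successively for each prime $p\mid n$. The resulting colourings satisfy condition (c) of Lemma~\ref{triangular}. By Theorem~\ref{large} they are affinely equivalent, and the equivalence fixes $0$.
\end{proof}

\subsection{BCI- and $2$PDCI-groups}

We can now prove the classification.

\begin{theorem}\label{BCI}
Let $G$ be a finite group that is not an exceptional admissible group.
\begin{enumerate}
\item[\rm(1)] $G$ is BCI if and only if $G$ is admissible or is one of $\mz_9$, $\mz_3^2$, $D_6$, $Q_8$ and $D_{10}$.
\item[\rm(2)] If $G$ is abelian, then $G$ is $2$PCI if and only if it is admissible, $\mz_9$ or $\mz_3^2$, and $G$ is $2$PDCI if and only if it is admissible.
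\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{known} we may assume that $G$ is abelian. Suppose that $G$ is BCI. By Proposition~\ref{known} and Lemma~\ref{nonexamples}(1)--(2), $G$ is $\mz_9$, $\mz_3^2$ or $Q\times\mz_n$, with $n$ odd and square-free and $Q$ elementary abelian or $\mz_4$. In the last case $G$ is admissible, by Lemma~\ref{nonexamples}(3)--(5). A $2$PDCI-group is $2$PCI, and $\mz_9$ and $\mz_3^2$ are not $2$PDCI. This proves all the necessity statements.

By Theorems~\ref{small} and~\ref{large}, a non-exceptional admissible group is strongly BCI. So it is BCI, $2$PCI and $2$PDCI, by Proposition~\ref{dictionary}. The group $\mz_9$ is BCI by \cite[Corollary 4.9]{AT}. For $\mz_3^2$, by taking complements it suffices to consider sets $S$ with $|S|\le4$. Such a set is determined up to affine equivalence by its size and by whether it contains an affine line. It contains one exactly when two vertices of $\BCay(G,S)$ have three common neighbours. Hence $\mz_3^2$ is BCI.
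\end{proof}

\begin{cor}\label{conj}
Every finite BCI-group is a CI-group. Every finite BCI-group other than $\mz_9$ is a DCI-group.
\end{cor}

\begin{proof}
By Theorem~\ref{BCI}, a BCI-group is admissible, possibly exceptional, or is one of the five groups named there. All admissible groups are DCI by Theorem~\ref{DCI}. So are $\mz_3^2$ \cite{Go}, $D_6$ and $D_{10}$ \cite{Ba}, and $Q_8$ \cite{CL}. Finally, $\mz_9$ is CI \cite{Mu97}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} A. \'Ad\'am, Research problem 2-10, J. Combin. Theory 2 (1967), 393.
\bibitem{AT} M. Arezoomand, B. Taeri, Isomorphisms of finite semi-Cayley graphs, Acta Math. Sin. (Engl. Ser.) 31 (2015), 715--730.
\bibitem{Ba} L. Babai, Isomorphism problem for a class of point-symmetric structures, Acta Math. Acad. Sci. Hungar. 29 (1977), 329--336.
\bibitem{CL} M. Conder, C. H. Li, On isomorphisms of finite Cayley graphs, European J. Combin. 19 (1998), 911--919.
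\bibitem{DMMS} T. Dobson, J. Morris, M. Muzychuk, P. Spiga, CI-groups for ternary structures, arXiv:2602.08802.
\bibitem{DMS} T. Dobson, M. Muzychuk, P. Spiga, Generalised dihedral CI-groups, arXiv:2008.00200.
\bibitem{DR} T. Dobson, G. Robson, On the BCI problem, arXiv:2411.07652.
\bibitem{DH} K. Doerk, T. Hawkes, Finite Soluble Groups, de Gruyter, Berlin, 1992.
\bibitem{Go} C. D. Godsil, On Cayley graph isomorphisms, Ars Combin. 15 (1983), 231--246.
\bibitem{KK} H. Koike, I. Kov\'acs, Isomorphic tetravalent cyclic Haar graphs, arXiv:1212.3208.
\bibitem{KKMM} H. Koike, I. Kov\'acs, D. Maru\v si\v c, M. Muzychuk, Cyclic groups are CI-groups for balanced configurations, arXiv:1511.07285.
\bibitem{KMPRS} I. Kov\'acs, M. Muzychuk, P. P. P\'alfy, G. Ryabov, G. Somlai, CI-property of $C_p^2\times C_n$ and $C_p^2\times C_q^2$ for digraphs, arXiv:2201.02725.
\bibitem{Li} C. H. Li, The finite primitive permutation groups containing an abelian regular subgroup, Proc. London Math. Soc. 87 (2003), 725--747.
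\bibitem{Mu97} M. Muzychuk, On \'Ad\'am's conjecture for circulant graphs, Discrete Math. 176 (1997), 285--298.
\bibitem{Mu99} M. Muzychuk, On the isomorphism problem for cyclic combinatorial objects, Discrete Math. 197/198 (1999), 589--606.
\bibitem{MP} M. Muzychuk, I. Ponomarenko, Schur rings, European J. Combin. 30 (2009), 1526--1539.
\bibitem{MS} M. Muzychuk, G. Somlai, The Cayley isomorphism property for $\mz_p^3\times\mz_q$, Algebr. Comb. 4 (2021), 289--299.
\bibitem{No} L. A. Nowitz, A non-Cayley-invariant Cayley graph of the elementary abelian group of order 64, Discrete Math. 110 (1992), 223--228.
\bibitem{Pa} P. P. P\'alfy, On the isomorphism problem of Cayley digraphs, arXiv:2610.33692.
\bibitem{PP} A. Polujan, A. Pott, On design-theoretic aspects of Boolean and vectorial bent functions, arXiv:2003.12308.
\bibitem{Ro} O. S. Rothaus, On ``bent'' functions, J. Combin. Theory Ser. A 20 (1976), 300--305.
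\bibitem{Ry} G. Ryabov, The Cayley isomorphism property for the group $C_2^5\times C_p$, arXiv:2005.14539.
\bibitem{SAI} A. Sattari, M. Arezoomand, M. A. Iranmanesh, On BCI-groups and CI-groups, arXiv:2003.06624.
\bibitem{Wi} H. Wielandt, Finite Permutation Groups, Academic Press, New York, 1964.
\bibitem{Xu} S. J. Xu, W. Jin, Q. Shi, Y. Zhu, J. J. Li, The BCI-property of the bi-Cayley graphs, J. Guangxi Norm. Univ. Nat. Sci. Ed. 26 (2008), 33--36.
\bibitem{ZFYZ} X. Zhang, Y.-Q. Feng, F.-G. Yin, J.-X. Zhou, On isomorphisms of $m$-Cayley digraphs, arXiv preprint, September 2024.
\bibitem{ZFZY} X. Zhang, Y.-Q. Feng, J.-X. Zhou, F.-G. Yin, On kernel isomorphisms of $m$-Cayley digraphs and finite $2$PCI-groups, arXiv:2506.12306.
\end{thebibliography}
\end{document}
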